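\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bS}{\overline{\Sigma}}
\newcommand{\Cth}{\operatorname{Cth}}

\begin{document}
\title{A direct proof of the exact sequence of a Lagrangian cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the long exact sequence of Chantraine, Dimitroglou Rizell, Ghiggini and Golovko, which relates the homology of an exact Lagrangian cobordism to the bilinearised contact cohomologies of its ends, and of the acyclicity of their Cthulhu complex. We use a single Floer complex, for a Hamiltonian which vanishes on the compact part of the cobordism and wraps both ends. One homotopy contracts this complex and one neck-stretching computes it. No transfer maps, bifurcation analysis or two-copy theorems are needed.
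\end{abstract}
\maketitle

\section{Introduction}

An exact Lagrangian cobordism induces a morphism between the Chekanov-Eliashberg algebras of its Legendrian ends \cite{E08,EHK}. In the symplectisation of a contactisation, the failure of the linearised morphism to be a quasi-isomorphism is measured by the singular homology of the cobordism. For fillings this is Seidel's isomorphism, outlined by Ekholm \cite{E12} and proved by Dimitroglou Rizell \cite{DR}. It was extended by Golovko \cite{Go} to fillable negative ends, and Sabloff and Traynor \cite{ST} proved its analogue for generating families. The general result, which asks only for augmentations of the negative end, is due to Chantraine, Dimitroglou Rizell, Ghiggini and Golovko \cite{CDGG}. The purpose of this article is to simplify its proof.

We assume that the reader knows the definition of Legendrian contact homology \cite{EES} and of its bilinearisation \cite{BC}.

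\subsection{Main results}

Let $(P,\theta)$ be a Liouville manifold of dimension $2n$, let $Y=P\times\R$ be its contactisation, and let $X=\R\times Y$. For an exact Lagrangian cobordism $\Sigma\subset X$ from $\Lambda^-$ to $\Lambda^+$ we write $\bS$ for its compact part, $\partial_\pm\bS=\Lambda^\pm$ for its boundary components, and $\Phi_\Sigma\colon\mathcal A(\Lambda^+)\to\mathcal A(\Lambda^-)$ for the induced morphism. Coefficients are taken in a unital ring $R$, not necessarily commutative.

\begin{Thm}[{\cite[Theorem 1.1]{CDGG}}]\label{thm:pair}
Suppose that $\Sigma$ is graded, that $\eps_0^-,\eps_1^-$ are augmentations of $\mathcal A(\Lambda^-)$, and put $\eps_i^+=\eps_i^-\circ\Phi_\Sigma$. Then there is a long exact sequence
\begin{multline*}
\cdots\to LCH^{k-1}_{\eps_0^+,\eps_1^+}(\Lambda^+)\to H_{n+1-k}(\bS,\partial_-\bS;R)\\
\to LCH^{k}_{\eps_0^-,\eps_1^-}(\Lambda^-)\xrightarrow{\ \Phi\ }LCH^{k}_{\eps_0^+,\eps_1^+}(\Lambda^+)\to\cdots
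\end{multline*}
in which $\Phi$ is induced by the adjoint of the bilinearisation of $\Phi_\Sigma$.
\end{Thm}

In \cite{CDGG} this is deduced from a theorem about two transverse cobordisms, which our argument proves at the same time. The module $\Cth(\Sigma_0,\Sigma_1)$ and its endomorphism $\mathfrak d$ are recalled in Section \ref{sec:counts}.

\begin{Thm}[{\cite[Theorems 4.1 and 6.6]{CDGG}}]\label{thm:cth}
For transverse exact Lagrangian cobordisms $\Sigma_0,\Sigma_1$ with chord generic ends, and any augmentations of their negative ends, we have $\mathfrak d^2=0$, and the complex $(\Cth(\Sigma_0,\Sigma_1),\mathfrak d)$ is contractible.
\end{Thm}

\subsubsection{Remarks about grading and orientation}
The conventions are those of \cite{CDGG}. Either $R$ has characteristic two or the cobordisms are relatively Pin. Signs which depend only on degrees are absorbed in the shifts and not displayed. Our arguments use only dimensions of moduli spaces, so without gradings they yield exact triangles. The group $H_{n+1-k}(\bS,\partial_-\bS;R)$ arises as the Lefschetz dual of $H^k(\bS,\partial_+\bS;R)$. Accordingly, singular homology is twisted by the orientations of $\Sigma$ if $\Sigma$ is not orientable and $2\ne0$ in $R$.

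\subsection{Two further long exact sequences}

Changing the Hamiltonian gives the duality and Mayer-Vietoris sequences of \cite[Theorems 1.2 and 1.3]{CDGG}.

\begin{Thm}\label{thm:more}
Keep the hypotheses of Theorem \ref{thm:pair}.
\begin{enumerate}
\item If the projection of $\Lambda^-$ to $P$ is Hamiltonian displaceable, there is a long exact sequence
\begin{multline*}
\cdots\to LCH^k_{\eps_0^+,\eps_1^+}(\Lambda^+)\to LCH_{n-k-1}^{\eps_1^-,\eps_0^-}(\Lambda^-)\\
\to H_{n-k-1}(\bS;R)\to LCH^{k+1}_{\eps_0^+,\eps_1^+}(\Lambda^+)\to\cdots.
\end{multline*}
\item There is a long exact sequence
\begin{multline*}
\cdots\to LCH^{k-1}_{\eps_0^+,\eps_1^+}(\Lambda^+)\to H_{n-k}(\partial_-\bS;R)\\
\to LCH^k_{\eps_0^-,\eps_1^-}(\Lambda^-)\oplus H_{n-k}(\bS;R)\to LCH^k_{\eps_0^+,\eps_1^+}(\Lambda^+)\to\cdots
\end{multline*}
whose component $H_{n-k}(\partial_-\bS;R)\to H_{n-k}(\bS;R)$ is induced by the inclusion.
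\end{enumerate}
\end{Thm}

In (1) the augmentations are exchanged in the homology term, as in the duality sequence of \cite{BC}. We do not compare the remaining maps of these two sequences with those of \cite{CDGG}, and we do not reprove the statements made there about fundamental classes.

\subsection{Remarks about the proof}

The proof in \cite{CDGG} has five stages. The identity $\mathfrak d^2=0$ is checked entry by entry. Transfer and co-transfer maps are constructed. These maps identify the complex with that of a wrapped pair. Invariance is obtained by bifurcation analysis. Finally, discs on $\Sigma$ and a small push-off are compared with discs on $\Sigma$, using the two-copy theorems of \cite{EESa,CDGG15}. Legout's variant \cite{Le} also starts from a complex with Reeb chord generators and entries defined by buildings.

We start instead from the wrapped complex, in which no mixed Reeb chord is a generator or a breaking point. Its differential squares to zero, and it is contractible, for the usual reasons (Section \ref{sec:floer}). One neck-stretching computes it (Section \ref{sec:wrap}), and the properties of $\mathfrak d$ follow. For Theorem \ref{thm:pair} we use the \emph{same} cobordism on both sides of the strip and let the Hamiltonian vanish on its compact part. The part of positive action is then the cone of $\Phi$ itself, so no push-off has to be compared with $\Sigma$. The remaining part is a Morse complex by an elementary inequality (Section \ref{sec:les}). The analysis that we quote is the general theory of punctured discs, which is already needed to define $\Phi_\Sigma$ and prove its functoriality.

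Most of the individual ideas have precedents. Wrapping the ends and then displacing by the Reeb flow comes from \cite{E12,DR,CDGG}, and strips with constant projection to $P$ are used in \cite{DR,CDGG15}. Cieliebak and Oancea \cite{CO} obtain exact sequences of filled cobordisms from action filtrations of Hamiltonian complexes. Floer complexes with augmented punctures go back to Bourgeois and Oancea \cite{BO}, and appear recently in \cite{ALZ,Zh}. The contracting homotopy is the Gromov-Floer argument in the form given by Oh \cite{Oh}. Lemma \ref{lem:morse} is a version of Floer's theorem \cite{Fl}, proved in the spirit of \cite{SZ}.

\section{Preliminary definitions}

\subsection{Cobordisms and almost complex structures}
We use coordinates $(t,p,z)$ on $X=\R\times P\times\R$ and put $\alpha=dz+\theta$, $\lambda=e^t\alpha$, $\omega=d\lambda$. An exact Lagrangian cobordism $\Sigma$ agrees with $\R\times\Lambda^\pm$ on $\{\pm t\ge T\}$ and is compact in between. Moreover $\lambda|_\Sigma$ has a primitive which is zero on the negative end and constant on the positive end.

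Throughout, $(\Sigma_0,\Sigma_1)$ is either a transverse pair as in Theorem \ref{thm:cth}, or $\Sigma_0=\Sigma_1=\Sigma$ with chord generic ends. We call the latter the \emph{diagonal case}. The primitives are denoted by $f_0,f_1$.

We fix an almost complex structure $J$ which is admissible in the sense of \cite{CDGG}. Thus on $\{\pm t\ge T\}$ it is the cylindrical lift of a structure $J_P^\pm$ on $P$: it preserves $\ker\alpha$, sends $\partial_t$ to $\partial_z$, and makes the projection to $P$ holomorphic. It is also such a lift outside $\R\times K$ for a compact $K\subset Y$. We take $J$ compatible with $\omega$; if it is only tame, gradients become pseudo-gradients in Section \ref{sec:les}. For a transverse pair, $J$ may depend on a parameter $\tau\in[0,1]$ in $\{|t|<T\}$.

These data are assumed regular, as they must be for the theorems to be stated. This means that the holomorphic discs of Section \ref{sec:counts}, and the discs in $P$ to which the cylindrical ones project, are transversely cut out. It is a generic condition \cite{EES,EESa,DR,EHK}.

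\subsection{Hamiltonians}
We define $X_H$ by $\iota_{X_H}\omega=-dH$. If $H=h(t)$, then $X_H=\rho(t)\partial_z$, where $\rho=e^{-t}h'$ is the \emph{slope}. A Hamiltonian, possibly depending on $\tau$, is \emph{admissible} if it is a function of $t$ outside a compact subset of $X$, with constant slopes $\kappa_\pm$ for $\pm t\gg0$. An \emph{$H$-chord} is a time-one trajectory of $X_H$ from $\Sigma_1$ to $\Sigma_0$.

A \emph{signed chord} is a path $\tau\mapsto(p,z+m\tau)$, $\tau\in[0,1]$, from $\Lambda_1^\pm$ to $\Lambda_0^\pm$. It is \emph{forward} if $m>0$ and \emph{backward} if $m<0$. The forward chords $\gamma$ are the Reeb chords from $\Lambda_1^\pm$ to $\Lambda_0^\pm$, and for them $m$ is the length $\ell(\gamma)$. The value $m=0$ occurs only in the diagonal case. A slope $\kappa$ is \emph{large} if
\[
|\kappa|>\sup\{|z(x)-z(x')| : x\in\Sigma_0,\ x'\in\Sigma_1\}.
\]
The supremum is finite, and it bounds $|m|$ for all signed chords.

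\section{Punctured strips}

\subsection{Moduli spaces}
A \emph{strip} is a map $u$ to $X$, defined on $\R_s\times[0,1]_\tau$ minus finitely many boundary points, such that
\begin{equation}\label{eq:floer}
u_s+J(u_\tau-X_H(u))=0,\qquad u(s,0)\in\Sigma_1,\quad u(s,1)\in\Sigma_0 .
\end{equation}
At the removed points, the \emph{pure punctures}, $u$ is negatively asymptotic to Reeb chords of $\Lambda_0^-$ or of $\Lambda_1^-$. Read counterclockwise, these chords form words $\boldsymbol\delta$ and $\boldsymbol\zeta$ respectively. The asymptotics as $s\to-\infty$ and $s\to+\infty$ are the \emph{input} and the \emph{output}. Each is an $H$-chord, or a signed chord at $t=\pm\infty$. The same definitions apply to pairs of cylinders.

Dimensions are taken after dividing by translation in $s$, and \emph{rigid} means of dimension zero. All counts are weighted: a rigid strip with input $x$ and output $y$ sends $r\cdot x$, for $r\in R$, to $\pm\,\eps_0^-(\boldsymbol\delta)\,r\,\eps_1^-(\boldsymbol\zeta)\cdot y$. For cylinders over the positive ends we use $\eps_i^+$ instead.

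Write $u=(a,v,z)$. Where $J$ is a lift and $H=h(t)$, Equation \eqref{eq:floer} reads
\begin{equation}\label{eq:split}
v_s+J_Pv_\tau=0,\qquad a_s=\alpha(u_\tau)-\rho(a),\qquad a_\tau=-\alpha(u_s).
\end{equation}
In particular, near a signed chord in a region of slope $\kappa$ we have
\begin{equation}\label{eq:speed}
a_s\longrightarrow m-\kappa .
\end{equation}

\subsection{Action and energy}
The action of a path $x$ from $\Sigma_1$ to $\Sigma_0$ is
\[
\mathcal A_H(x)=\int x^*\lambda-\int H(x)\,d\tau+f_1(x(0))-f_0(x(1)).
\]
It is non-decreasing along strips. The energy $\int|u_s|^2$ of a strip between $H$-chords is the difference of their actions.

Let $\phi(t)>0$ be non-decreasing, equal to $e^t$ for $|t|\le T$, and locally constant for $|t|\ge T+1$. The \emph{reduced action} is
\[
\mathfrak a(x)=\int x^*(\phi\alpha)+f_1(x(0))-f_0(x(1)).
\]
Suppose that $H$ is a function of $t$ which vanishes for $|t|\le T+1$. Then $u^*d(\phi\alpha)\ge0$, because $u$ is holomorphic where $|a|\le T+1$, while elsewhere this form equals $\phi\,v^*d\theta$. By Stokes' theorem,
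\begin{equation}\label{eq:mono}
s\mapsto\mathfrak a(u(s,\cdot))\quad\text{is non-decreasing,}
\end{equation}
and it jumps by $\phi(-\infty)\ell(\delta)$ at a pure puncture $\delta$. On signed chords of either end, $\mathfrak a$ is an increasing affine function of $m$. It has the sign of $m$ at the negative end, and at both ends in the diagonal case.

\subsection{Structure of the moduli spaces}
Let $\varphi^\tau$ be the flow of $H$. Replacing $u(s,\tau)$ by $(\varphi^\tau)^{-1}u(s,\tau)$ turns a strip into a pseudoholomorphic strip with boundary on the exact cobordisms $\Sigma_1$ and $(\varphi^1)^{-1}\Sigma_0$, for a path of almost complex structures. Wherever the slope is constant and $J$ is a lift, the flow is a translation in $z$ and leaves $J$ unchanged. Hence the standard theory of punctured discs applies. We state what we use of it.

Besides convergent families of data, we shall meet two divergent families. The family $H^r$ of Section \ref{sec:floer} stretches the domain and is independent of $s$ up to constants for $|t|\gg0$. The family $H_N$ of Section \ref{sec:wrap} stretches the target, as for a concatenation of three cobordisms.

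\begin{Prop}\label{prop:sft}
Consider strips with fixed input and output for one of these families.
\begin{enumerate}
\item Every sequence has a subsequence which converges to a building. Its levels are stacked in the $t$-direction and separated by \emph{necks} of constant slope. Apart from the one or three non-cylindrical levels, they are cylindrical. The building is a \emph{chain} of strips leading from the input to the output, with trees of holomorphic discs hanging from its pure punctures. Each such \emph{pure disc} has one positive puncture. Consecutive strips meet at a Hamiltonian chord of their common level, or at a signed chord in the neck between their levels. In the second case we say that the chain \emph{crosses} the neck.
\item The expected dimension is the sum of the dimensions of the components, plus the number of breakings at Hamiltonian chords. A non-trivial regular component in a cylindrical level has dimension at least one, because it can be translated in $t$.
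\item Regular buildings with non-degenerate asymptotics glue uniquely. For fixed data, those of total dimension one are the ends of the one-dimensional moduli spaces, and similarly in one-parameter families. For $H_N$ with $N\gg0$, those of total dimension zero correspond bijectively to the rigid strips converging to them, and these strips are regular.
\item Strips between non-degenerate $H$-chords are regular after a generic $\tau$-dependent perturbation of $J$ near the chords. Relative Pin structures orient all moduli spaces compatibly with gluing.
\end{enumerate}
\end{Prop}

For compactness see \cite[Sections 10 and 11.3]{BEHWZ} and \cite{Ab}; for index and gluing, \cite{E08,EHK}; for transversality, \cite{FHS}; and for orientations, \cite[Section 11]{Se} and \cite{Ka}. The Hofer energy is bounded by Stokes' theorem, uniformly in $N$ by \eqref{eq:mono}. The strips stay in a compact part of $Y$ by the maximum principle for $v$ and monotonicity. Exactness excludes closed bubbles and pure discs without a positive puncture, which accounts for the shape of the building.

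In the diagonal case the signed chords with $m=0$ form a Morse-Bott family, corresponding to boundary nodes of $v$ (see also \cite[Appendix C]{CDG} for compactness with Morse-Bott mixed chords). We never glue along them. The Hamiltonian $H_N$ also has degenerate constant chords in that case, but we apply the proposition only to strips whose action keeps them away from these.

The following observation is why mixed Reeb chords play no role in our complex.

\begin{Lem}\label{lem:oneway}
A chain which begins and ends on the same side of a neck of large slope does not cross that neck.
\end{Lem}
\begin{proof}
By \eqref{eq:speed}, a crossing goes up if $m>\kappa$ and down if $m<\kappa$. Since $|m|<|\kappa|$, all crossings go in the same direction.
\end{proof}

\subsection{The holomorphic counts}\label{sec:counts}
Here $H=0$. Let $C(\Lambda_0^\pm,\Lambda_1^\pm)$ be the free module on the forward chords. We define the following maps.
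\begin{itemize}
\item $d_{\pm\pm}$ counts strips on the cylinders over $\Lambda_0^\pm,\Lambda_1^\pm$, between forward chords, which are rigid up to translation in $t$.
\item $d_{+-}$ counts rigid strips on $\Sigma_0,\Sigma_1$ from a forward chord of the negative end to a forward chord of the positive end.
\end{itemize}
In the diagonal case such a strip is a disc with one positive puncture and a distinguished negative puncture. So, by definition, $d_{\pm\pm}$ is the differential of $LCH^\bullet_{\eps_0^\pm,\eps_1^\pm}(\Lambda^\pm)$, and $d_{+-}$ is the adjoint of the bilinearisation of $\Phi_\Sigma$.

The remaining maps concern only transverse pairs and are not needed for Theorem \ref{thm:pair}. Let $C(\Sigma_0,\Sigma_1)$ be the free module on the intersection points.
\begin{itemize}
\item $d_{00}$, $d_{+0}$ and $d_{0-}$ are defined like $d_{+-}$, where an index $0$ stands for an intersection point. The right index is the input.
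\item $d_{-0}=b\circ\delta_{-0}$. Here $\delta_{-0}$ counts rigid strips from an intersection point to a backward chord of the negative end. The map $b$ counts strips on the negative cylinders from a backward to a forward chord (\emph{bananas}), rigid up to translation in $t$.
\end{itemize}
The Cthulhu complex of \cite{CDGG} is
\[
C^{\bullet-2}(\Lambda_0^+,\Lambda_1^+)\oplus C^\bullet(\Sigma_0,\Sigma_1)\oplus C^{\bullet-1}(\Lambda_0^-,\Lambda_1^-),\qquad
\mathfrak d=\begin{pmatrix}d_{++}&d_{+0}&d_{+-}\\0&d_{00}&d_{0-}\\0&d_{-0}&d_{--}\end{pmatrix}.
\]

\section{The Floer complex and its acyclicity}\label{sec:floer}

Let $H$ be admissible, with non-degenerate chords and large slopes $\kappa_\pm$ of either sign. Perturb $J$ as in Proposition \ref{prop:sft}(4). Let $CF(H)$ be the free module on the finitely many $H$-chords, and let $d$ count rigid strips.

\begin{Prop}\label{prop:acyclic}
We have $d^2=0$. If some admissible $H'$ with the same slopes $\kappa_\pm$ has no chords, then $CF(H)$ is contractible. This is always the case when $\kappa_+=\kappa_-$.
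\end{Prop}
\begin{proof}
By Lemma \ref{lem:oneway}, every limit chain lies entirely in $X$. Thus there are finitely many rigid strips, and the ends of a one-dimensional moduli space are of two kinds. The first consists of two rigid strips meeting at an $H$-chord. The second consists of a rigid strip and a pure disc on $\R\times\Lambda_i^-$ which is rigid up to translation. Ends of the second kind have total weight zero, since $\eps_i^-\circ\partial=0$. Hence $d^2=0$.

Choose a smooth family of compactly supported functions $\beta_r\colon\R\to[0,1]$, $r\ge0$, monotone on each half-line, with $\beta_0=0$. For $r\ge1$ we require that $\beta_r=1$ on $[-r,r]$, with fixed transitions to zero on either side. Consider \eqref{eq:floer} for
\[
H^r=(1-\beta_r(s))H+\beta_r(s)H',
\]
generically perturbed for $r>0$. The function $H-H'$ is bounded, being locally constant for $|t|\gg0$. The energy of a solution from $x$ to $y$ is therefore at most $\mathcal A_H(y)-\mathcal A_H(x)+2\sup|H-H'|$.

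Lemma \ref{lem:oneway} again keeps all limit chains in $X$. If there were solutions with $r\to\infty$, the limit chain would contain a strip interpolating from $H$ to $H'$. Its output would be an $H'$-chord, and there is none. So $r$ is bounded.

Let $K$ count the isolated pairs $(r,u)$. The one-dimensional spaces of pairs have the two kinds of ends described above, together with the constant strips at $r=0$. Hence $dK+Kd=\pm\mathrm{id}$.

If $\kappa_+=\kappa_-=\kappa$, take $H'=\kappa e^t$. Its time-one map adds $\kappa$ to $z$, so it has no chords.
\end{proof}

\section{Wrapping the ends}\label{sec:wrap}

Fix a large slope $S>0$. Let $\rho_+$ be a smooth function which is $0$ for $t\le0$ and $S$ for $t\ge1$, with $\rho_+'>0$ in between. Put $\rho_-(t)=\rho_+(-t)$.

\subsection{Wrapped cylinders}
The \emph{wrapped cylinders} are the pairs of cylinders over $\Lambda_0^\pm,\Lambda_1^\pm$, with the lift of $J_P^\pm$ and a Hamiltonian of slope $\rho_\pm$. The end of slope $0$ is called \emph{inner}, and the other \emph{outer}. Each forward chord $\gamma$ gives one non-degenerate Hamiltonian chord $x_\pm(\gamma)$, at the level where $\rho_\pm=\ell(\gamma)$. All other Hamiltonian chords are constant and occur only in the diagonal case.

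We consider strips whose input and output are chords $x_\pm(\gamma)$, forward chords at the inner end, or (for transverse pairs) backward chords at the inner end.

\begin{Lem}\label{lem:cyl}
All these strips are regular. If the projection $v$ is not constant, the dimension at $u$ exceeds the dimension of the space of discs in $P$ at $v$ by
\[
e=\begin{cases}0&\text{if the input is some $x_+(\gamma)$ or the output is some $x_-(\gamma)$,}\\1&\text{otherwise.}\end{cases}
\]
The non-trivial strips with constant projection are one strip from $\gamma$ to $x_+(\gamma)$ and one from $x_-(\gamma)$ to $\gamma$, for each forward chord $\gamma$. They are rigid.
\end{Lem}
\begin{proof}
By \eqref{eq:split}, the linearised operator preserves the subbundle spanned by $\partial_t$ and $\partial_z$. On the quotient it induces the linearised operator of $v$, including variations of the punctures. This is surjective by assumption, and bijective when $v$ is constant at a double point. On the subbundle it is
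\[
(\xi,\eta)\mapsto(\xi_s-\eta_\tau+\rho_\pm'(a)\xi,\ \eta_s+\xi_\tau),\qquad \eta=0\text{ on the boundary},
\]
where $\xi$ may tend to a constant at any puncture asymptotic to a Reeb chord.

Without the term $\rho_\pm'(a)\xi$, and with constants allowed at all ends, this operator has index one. At an end asymptotic to $x_\pm(\gamma)$, expand $(\xi,\eta)$ in the modes $(\cos k\pi\tau,\sin k\pi\tau)$. For $k\ge1$ the asymptotic matrix has determinant $-k^2\pi^2$ whatever $\rho_\pm'$ is, so these modes produce no spectral flow. The mode $k=0$ obeys $\xi_s=-\rho_\pm'\xi$. It decays at an output $x_+(\gamma)$ and at an input $x_-(\gamma)$, and it grows in the other two cases. So the index is $e$.

A Cauchy-Riemann operator on a line bundle over a punctured disc has a kernel only if its index is positive \cite[Lemma 11.5]{Se}. Applied to the adjoint, this shows that our operator is surjective. Regularity and the dimension formula follow.

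Suppose now that $v$ is constant. Then all asymptotics lie over a single forward chord $\gamma$, and Stokes' theorem shows that there are no pure punctures. Let $z_0$ be the height at which $\gamma$ starts, and put $y=z-z_0-\ell(\gamma)\tau$. By \eqref{eq:split},
\[
\Delta y+\rho_\pm'(a)\,y_s=0 .
\]
The function $y$ vanishes on the boundary and at both ends, so $y=0$ by the maximum principle. Hence $a_\tau=0$ and $a_s=\ell(\gamma)-\rho_\pm(a)$. Up to translation, this equation has exactly one solution joining its equilibrium to the inner end.
\end{proof}

The same splitting gives the degrees. The $P$-direction contributes the Conley-Zehnder index $|\gamma|+1$. The other direction contributes the Morse index of the action $t\mapsto e^t\ell(\gamma)-h(t)$. Thus
\begin{equation}\label{eq:deg}
|x_-(\gamma)|=|\gamma|+1,\qquad |x_+(\gamma)|=|\gamma|+2 .
\end{equation}
Call the strips with constant projection $\iota_\pm$, and orient $x_\pm(\gamma)$ so that they count $+1$. By Lemma \ref{lem:cyl},
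\begin{equation}\label{eq:iota}
\text{the only rigid strips with an end at a forward chord are the $\iota_\pm$.}
\end{equation}

Let $\tilde d_\pm$ count the rigid strips between chords $x_\pm(\gamma)$. Let $\tilde b$ count the rigid strips from a backward chord to a chord $x_-(\gamma)$.

\begin{Lem}\label{lem:ident}
If $x_\pm(\gamma)$ is identified with $\gamma$, then $\tilde d_\pm=d_{\pm\pm}$ and $\tilde b=b$.
\end{Lem}
\begin{proof}
Consider the one-dimensional spaces of strips of three types: from $\gamma$ to $x_+(\gamma')$, from $x_-(\gamma)$ to $\gamma'$, and, for $\rho_-$, from a backward to a forward chord. By Lemma \ref{lem:oneway} no limit chain crosses the outer neck. For the first two types $m$ stays positive by \eqref{eq:mono}, so only forward chords occur in necks.

By Proposition \ref{prop:sft}(2), an end has either one breaking at a Hamiltonian chord or one non-trivial component in a cylindrical level, and its other components are rigid. The ends where that component is a pure disc have total weight zero. By \eqref{eq:iota}, the remaining ends give, for the three types respectively,
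\[
\tilde d_+\iota_+=\iota_+d_{++},\qquad \iota_-\tilde d_-=d_{--}\iota_-,\qquad \iota_-\tilde b=b .
\]
On the right of the last identity, the whole strip has moved to a cylindrical level at the inner end.
\end{proof}

\subsection{Stretching the neck}
For $N>T+1$, let $H_N$ be the function of $t$ which vanishes for $|t|\le N$ and has slope
\[
\rho_N(t)=\rho_-(t+N)+\rho_+(t-N).
\]
Its chords are the $x_\pm(\gamma)$ and the constant chords at the points of $\Sigma_0\cap\Sigma_1\cap\{|t|\le N\}$.

\begin{Prop}\label{prop:stretch}
Let $N\gg0$. In the diagonal case consider only strips for $H_N$ between chords $x_\pm(\gamma)$. There are no strips of negative expected dimension, and the rigid ones are regular. Their count is $\mathfrak d$ for a transverse pair, and
\[
\begin{pmatrix}d_{++}&d_{+-}\\0&d_{--}\end{pmatrix}
\]
in the diagonal case. It is unchanged by small perturbations of $H_N$ and $J$.
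\end{Prop}
\begin{proof}
As $N\to\infty$, the non-cylindrical levels are the negative wrapped cylinder, $X$ with $H=0$, and the positive wrapped cylinder. By Lemma \ref{lem:oneway} no chain crosses an outer neck. The other necks have slope zero, so forward chords cross them upwards and backward chords downwards. From \eqref{eq:mono} we get three restrictions.
\begin{itemize}
\item A chain which is above $X$ stays above $X$, because there it has $m>0$.
\item A strip in $X$ whose input is a forward chord of the negative end cannot have a backward chord of the negative end as output.
\item In the diagonal case $\mathfrak a$ has a positive lower bound along the whole chain. So the chain meets no constant chord and no signed chord with $m\le0$.
\end{itemize}

Therefore all components are regular, by our assumption on $J$ and Lemma \ref{lem:cyl}. By Proposition \ref{prop:sft}(2) the total dimension is non-negative. If it is zero, then all components are rigid, there are no non-trivial cylindrical levels, and the chain does not break at a Hamiltonian chord. In view of \eqref{eq:iota}, the building is one of the following.
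\begin{enumerate}
\item A strip counted by $\tilde d_-$.
\item A strip counted by $\tilde d_+$, with a rigid pure disc in $X$ attached to each pure puncture. Summing over these discs turns the weights $\eps_i^-$ into $\eps_i^-\circ\Phi_{\Sigma_i}=\eps_i^+$.
\item A rigid strip in $X$ counted by $d_{+-}$, $d_{+0}$, $d_{0-}$ or $d_{00}$, with $\iota_\pm$ attached at each of its ends which is a forward chord.
\item A strip counted by $\delta_{-0}$, followed by one counted by $\tilde b$.
\end{enumerate}
In the diagonal case only (1), (2) and the $d_{+-}$ part of (3) occur. Each building glues to exactly one regular strip, and Lemma \ref{lem:ident} gives the stated count.

Now fix $N$ and let a perturbation tend to zero. Rigid strips of the perturbed problem converge to buildings for $H_N$. In the diagonal case these avoid the constant chords, since those have action $\mathcal A_{H_N}=0$ while every $x_\pm(\gamma)$ has positive action. There are no strips of negative dimension, so the limits are unbroken. They are regular, so the count persists.
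\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cth}]
By Proposition \ref{prop:stretch} and \eqref{eq:deg}, $(\Cth(\Sigma_0,\Sigma_1),\mathfrak d)$ is isomorphic to $(CF(H_N),d)$. Both slopes of $H_N$ at infinity equal $S$, so Proposition \ref{prop:acyclic} applies.
\end{proof}

\section{The long exact sequences}\label{sec:les}

From now on we are in the diagonal case, and $N\gg0$ is fixed.

\subsection{The constant chords}
Choose an admissible function $f$ on $X$ with the following properties.
\begin{itemize}
\item For $|t|\ge T$ it depends only on $t$. Its slope is positive for $T\le|t|\le N+1$ and zero for $|t|\ge N+2$.
\item Along $\Sigma$, the differential $df$ vanishes on $JT\Sigma$, so that $\nabla f$ is tangent to $\Sigma$.
\item The restriction of $f$ to $\bS=\Sigma\cap\{|t|\le T\}$ is Morse-Smale.
\end{itemize}
Put $H=H_N+\epsilon f$. The chords $x_\pm(\gamma)$ persist for small $\epsilon>0$, and we keep their names.

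\begin{Lem}\label{lem:morse}
For small $\epsilon>0$, the other $H$-chords are the critical points of $f|_{\bS}$. The strips between them are the negative gradient lines of $\epsilon f|_{\bS}$, and they are regular. Counting them gives the Morse complex of $f|_{\bS}$, with a point of index $i$ in degree $n+1-i$.
\end{Lem}
\begin{proof}
The vector field $V=JX_H=-\nabla H$ is tangent to $\Sigma$, and \eqref{eq:floer} reads $u_s+Ju_\tau=V(u)$. Let $Z=\Sigma\cap\{|t|\le N\}$ be the set of constant $H_N$-chords. In a Weinstein neighbourhood of $\Sigma$, the form $\omega$ has a primitive $\lambda_0$ which vanishes at the points of $\Sigma$. Let $U$ be a small tubular neighbourhood of $Z$ inside it. We claim that every path $x$ in $U$ with endpoints on $\Sigma$ satisfies
\begin{equation}\label{eq:key}
\Big|\int_0^1\omega(V,\dot x)\,d\tau\Big|\le C\,\|V\|_{C^1(U)}\int_0^1|\dot x|^2\,d\tau ,
\end{equation}
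with $C$ independent of $U$ and $\epsilon$.

Indeed, $\iota_V\omega=L_V\lambda_0-d(\lambda_0(V))$, and the exact term integrates to zero along $x$. The form $L_V\lambda_0$ vanishes at the points of $\Sigma$, because $V$ is tangent to $\Sigma$. Hence $|L_V\lambda_0|\le C\|V\|_{C^1(U)}\operatorname{dist}(\cdot,\Sigma)$. Finally $\operatorname{dist}(x(\tau),\Sigma)\le\int|\dot x|$, and \eqref{eq:key} follows from the Cauchy-Schwarz inequality.

Since $X_{H_N}$ vanishes to infinite order on $\{|t|\le N\}$, we can fix $U$ so that $C\|V\|_{C^1(U)}\le\frac12$ for all small $\epsilon$. An $H$-chord other than the $x_\pm(\gamma)$ lies in $U$ when $\epsilon$ is small. Along it $\omega(V,\dot x)=-|\dot x|^2$, so it is constant by \eqref{eq:key}. It is thus a critical point of $H|_\Sigma$. There are none with $T\le|t|\le N+1$, where the slope of $H$ does not vanish.

Next we show that strips between these chords stay in $U$. Otherwise there are $\epsilon_k\to0$ and such strips $u_k$ for which $u_k(0,\cdot)$ meets $\partial U$. Their energies and actions are $O(\epsilon_k)$. The mean value inequality then bounds their derivatives over compact subsets of $X$, so a subsequence of the paths $u_k(0,\cdot)$ converges to an $H_N$-chord of action zero. This chord is a point of $Z$, which is a contradiction.

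For a strip in $U$, Stokes' theorem for $\lambda_0$ and \eqref{eq:key} give
\[
0=\int u^*\omega=\int|u_\tau|^2+\int\omega(V,u_\tau)\ge\tfrac12\int|u_\tau|^2 .
\]
So $u$ is independent of $\tau$ and is a flow line of $V$ in $\Sigma$. A flow line which leaves $\bS$ never returns, so $u$ lies in $\bS$.

Along such a line, the linearised equation has the form $\xi_s+i\xi_\tau=A(s)\xi$ in $\mathbb C^{n+1}$, with boundary condition $\R^{n+1}$. The matrix $A(s)$ is small and preserves $\R^{n+1}$. The same inequality, now for the linear vector fields $A(s)$, shows that decaying solutions are independent of $\tau$. Thus the kernel is that of the linearised gradient flow. Both operators have the difference of the Morse indices as index, so the Morse-Smale condition gives regularity. Their determinant lines are identified in this way, and the two boundary conditions carry the same Pin structure, so the signs are the Morse signs.
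\end{proof}

We now perturb $J$ slightly near the chords, which changes none of the counts computed so far. Let $F_\pm\subset CF(H)$ be spanned by the $x_\pm(\gamma)$, and let $M$ be spanned by the critical points.

\subsection{Proof of the exact sequences}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
The critical points have action $O(\epsilon)$, while the actions of the $x_\pm(\gamma)$ have a positive lower bound independent of $\epsilon$. So $W=F_+\oplus F_-$ is a subcomplex of $CF(H)$ with quotient $M$. By Proposition \ref{prop:acyclic} the complex $CF(H)$ is acyclic, and hence
\[
H^{k+1}(W)\cong H^k(M).
\]
The flow of $-\nabla f$ enters $\bS$ through $\partial_+\bS$ and leaves through $\partial_-\bS$. By Lemma \ref{lem:morse},
\[
H^k(M)\cong H_{n+1-k}(\bS,\partial_-\bS;R).
\]
By Proposition \ref{prop:stretch} and \eqref{eq:deg}, $W$ is the cone of $d_{+-}$, with
\[
H^{k+1}(F_+)=LCH^{k-1}_{\eps_0^+,\eps_1^+}(\Lambda^+),\qquad H^{k+1}(W/F_+)=LCH^{k}_{\eps_0^-,\eps_1^-}(\Lambda^-).
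\]
The long exact sequence of $F_+\subset W$ is the required one. Its connecting map is induced by $d_{+-}$, and is therefore $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:more}(1)]
Reverse the sign of the slopes of $H_N$ and of $f$ at the negative end, so that $\kappa_\pm=\pm S$. The proof of Lemma \ref{lem:morse} is unchanged, and now gives $H^j(M)=H_{n+1-j}(\bS;R)$. The chords at the negative end correspond to backward chords and have negative action. They span a quotient complex $\overline F$, and we have subcomplexes
\[
F_+\subset F_+\oplus M\subset CF(H).
\]

In the proof of Proposition \ref{prop:stretch}, a chain between two chords of the same wrapped cylinder never leaves that level, whatever the slope at the other end. So $F_+$ is as before. The substitution $u(s,\tau)\mapsto u(-s,1-\tau)$ takes strips for $H$ to strips for $-H$, exchanging input with output and $\eps_0^-$ with $\eps_1^-$. It identifies $\overline F$ with the transpose of the complex $F_-$ for $(\eps_1^-,\eps_0^-)$, and replaces each degree $j$ by $n+1-j$. Thus $H^j(\overline F)=LCH_{n-j}^{\eps_1^-,\eps_0^-}(\Lambda^-)$.

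It remains to show that $CF(H)$ is acyclic for suitable $S$. Then $H^{k+2}(F_+\oplus M)\cong H^{k+1}(\overline F)$, and the sequence of $F_+\subset F_+\oplus M$ is the required one.

Let $G_\tau$ be a compactly supported Hamiltonian on $P$ which displaces the projection of $\Lambda^-$. Take an interval $I\subset(-\infty,-T)$ and a compactly supported function $\chi(t)$ equal to $1$ on $I$. Let $h(t)$ have slope $-S$ below $I$ and $S$ above $I$, and put
\[
H'=h(t)+e^t\chi(t)G_\tau(p).
\]
The flow of $H'$ preserves $t$ and moves $p$ by the flow of $\chi(t)G_\tau$. It changes $z$ by the slope of $h$ plus an amount bounded independently of $S$. So there are no chords with $t\in I$, by displacement. There are none with $t\notin I$ if $S$ was chosen large enough. Cutting off the second term for $|z|\gg0$ makes $H'$ admissible and creates no chords. Now apply Proposition \ref{prop:acyclic}.
\end{proof}

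\begin{proof}[Proof of Theorem \ref{thm:more}(2)]
We return to the Hamiltonian of Theorem \ref{thm:pair}, with a special $f$. After enlarging $T$, take $t_1>-T$ such that $\Sigma$ and $J$ are cylindrical up to a level above $t_1$. Choose $f$ so that:
\begin{itemize}
\item on $\Sigma\cap\{-T\le t\le t_1\}$ it is a small perturbation of a function of $t$ whose only critical point is a maximum;
\item near $t_1$ it equals a function $h(t)$ with $h'(t_1)<0$;
\item its critical points above $t_1$ have values less than $h(t_1)$.
\end{itemize}
The critical points above $t_1$ span a subcomplex $M'\subset M$ which computes $H_\bullet(\bS)$. The quotient $M/M'$ computes $H_{\bullet-1}(\partial_-\bS)$, and the connecting map is induced by the inclusion.

We claim that no strip goes from a generator $q$ of $M'$ to a chord $x_-(\gamma)$. This is the integrated maximum principle of \cite[Lemma 7.2]{AS}. We may assume that $t_1$ is a regular value of $a$. The region $\Omega=\{a\ge t_1\}$ contains the input end, but neither the output end nor a pure puncture. Let $\Gamma=\{a=t_1\}$, with outward normal $\nu$; then $\int_\Gamma d\tau=1$. Apply Stokes' theorem to $u^*\lambda-H\,d\tau$ on $\Omega$, and use \eqref{eq:split} along $\Gamma$. We get
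\[
0\le\int_\Omega|u_s|^2=\epsilon\big(f(q)-h(t_1)+h'(t_1)\big)+e^{t_1}\int_\Gamma\partial_\nu a<0,
\]
which is absurd.

Hence $F_+\subset F_+\oplus F_-\oplus M'\subset CF(H)$ are subcomplexes, and the middle quotient is the direct sum of the complexes $F_-$ and $M'$. Acyclicity gives
\[
H^{k+1}(F_+\oplus F_-\oplus M')\cong H^{k}(M/M')\cong H_{n-k}(\partial_-\bS;R).
\]
The long exact sequence of $F_+\subset F_+\oplus F_-\oplus M'$ is the required one.
\end{proof}

\end{document}
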